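\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bt}{\mathbb T}
\newcommand{\be}{\mathbb E}
\newcommand{\Nk}{\bn_0^k}
\newcommand{\alg}{\mathsf A}
\newcommand{\blg}{\mathsf B}
\newcommand{\dlg}{\mathsf D}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Fock}{\mathcal F}
\newcommand{\Toep}{\mathcal T}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Id}{\mathcal I}
\newcommand{\llin}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newenvironment{rlist}
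{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}
{\end{enumerate}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Toeplitz algebras of product systems without double commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The universal $C^*$-algebra for isometric representations of a product system of $C^*$-correspondences over $\Nk$, with no double commutativity assumed, is shown to be $KK$-equivalent to the coefficient algebra. This extends results of M.\,Pimsner ($k=1$) and M.\,Weber (two isometries), and remains true over every left cancellative monoid with a length function. Every isometric representation is shown to be approximately a summand of one which is similar to an induced representation. It is deduced that the universal algebra of $k$ commuting finite row isometries has the lifting property, and that every such tuple in the Calkin algebra lifts once a fixed tuple is added to it. The product systems of finite-dimensional Hilbert spaces whose isometric representations all have unitary extensions are determined.
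\end{abstract}

\maketitle

A Hilbert space isometry is described completely by its Wold decomposition, and the $C^*$-algebra it generates can be read off from that description. For several commuting isometries the corresponding programme, covering models, $C^*$-algebras and index theory, was begun by C.\,Berger, L.\,Coburn and A.\,Lebow in \cite{BCL}. Building on \cite{Sloc} and \cite{MS}, A.\,Skalski and J.\,Zacharias obtained in \cite{SZ} a Wold decomposition for doubly commuting isometric representations of product systems over $\Nk$. Their declared aim was to carry the programme of \cite{BCL} over to commuting tuples of row isometries. They also asked when such tuples have unitary extensions.

Under double commutativity, that is Nica covariance, much is now known. M.\,Pimsner proved in \cite{Pim} that the Toeplitz algebra of a single correspondence is $KK$-equivalent to its coefficient algebra. This has been extended to Nica--Toeplitz algebras of compactly aligned systems over $\Nk$ (\cite{Fle}), and there are parallel results for semigroups (\cite{CEL}). Unitary dilations were constructed in \cite{DK}; see also \cite{SS}.

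Far less is known without this assumption. Already the universal algebra of two commuting isometries is not nuclear (\cite{Mu2}). The question of its $K$-theory was raised by G.\,Murphy in \cite{Mu1} and answered by M.\,Weber in \cite{Web}, where the algebra is also shown not to be exact. Weber's computation depends on the fact that the model of \cite{BCL} for a pair consists of a unitary and a projection with no relation between them. That model has been extended to product systems over $\bn_0^2$ (\cite{STV}), but for three isometries its data are no longer free. To our knowledge the $K$-theory was unknown both for three commuting isometries and for two commuting row isometries.

In this paper we study the universal algebra $\Toep(\be)$ for \emph{all} isometric representations of a product system $\be$ with coefficient algebra $\alg$. We prove that $\alg\to\Toep(\be)$ is a $KK$-equivalence for every separable product system over $\Nk$ (Theorem \ref{main}). We prove next an approximate substitute for the Wold decomposition, valid for every isometric representation (Theorem \ref{wold}), and use it to show that for finite row isometries $\Toep(\be)$ has the lifting property (Theorem \ref{LP}). Together these results give a theorem of Brown--Douglas--Fillmore type in which there is no index obstruction (Theorem \ref{BDF}). In the simplest case it provides commuting isometries $W_1,\ldots,W_k$ with the following property: whenever $T_1,\ldots,T_k$ are isometric and commute modulo compact operators, the tuple $(T_i\oplus W_i)$ is a compact perturbation of a commuting tuple of isometries. The same holds for contractions in place of isometries.

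The proofs do not describe the representations explicitly. They use the fact that the restriction of an isometric representation to an invariant subspace is again isometric, a property which the doubly commuting class lacks. Several ingredients are borrowed. The inverse $KK$-class is given by Pimsner's formula, and our two rotations are modelled on those of \cite{Cun} and \cite{Pim}; the homotopy of \cite{Pim} itself does not preserve the commutation relations when $k>1$. The Toeplitz operators of Section 3 are versions of the multi-Toeplitz operators of G.\,Popescu (\cite{Pop}). Lemma \ref{lift} is a familiar approximate unit argument; compare \cite{LS}.

The paper is arranged as follows. Section 1 fixes the notation and attaches $KK$-classes to invariant submodules. Section 2 contains the $KK$-equivalence, its extension to other monoids, and a monoid for which it fails. Section 3 treats the approximate Wold decomposition and lifting. In Section 4 the results are applied to concrete systems, and Section 5 is concerned with unitary extensions.

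\section{Basic notation and restrictions of representations}

By a \emph{monoid} we always mean a countable left cancellative monoid $P$ whose only invertible element is its identity $e$. Thus $pq=e$ forces $p=q=e$. A \emph{length function} is a homomorphism $\ell:P\to\bn_0$ with $\ell^{-1}(0)=\{e\}$. The main example is $\Nk$, written additively, with generators $e_1,\ldots,e_k$ and length $|p|=p_1+\cdots+p_k$. Inner products are linear in the second variable. Tensor products of $C^*$-algebras are minimal, $\odot$ is the algebraic tensor product, and $X>0$ means that $X$ is positive and invertible. For Hilbert modules see \cite{Lan}.

A \emph{product system} $\be$ over $P$ (\cite{Fow}) is a family of $C^*$-correspondences $\be(p)$, $p\in P$, over a $C^*$-algebra $\alg=\be(e)$, with an associative multiplication which extends the module actions and induces unitaries $\be(p)\ot_\alg\be(q)\to\be(pq)$ for all $p,q$. In particular the left actions are essential, as in \cite{SZ}. We assume that $\alg$ and all the fibres are separable. The left actions need not be injective or compact, and compact alignment is not required.

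\begin{deft}
An \emph{isometric representation} of $\be$ in a $C^*$-algebra $\blg$ is a map $T:\bigsqcup_p\be(p)\to\blg$ which is linear on each fibre, is a $*$-homomorphism on $\alg$, and satisfies
\[ T(x)T(y)=T(xy),\qquad T(x)^*T(x')=T(\la x,x'\ra)\]
for $x,x'\in\be(p)$, $y\in\be(q)$. The \emph{Toeplitz algebra} $\Toep(\be)$ is the $C^*$-algebra generated by the universal isometric representation $t$.
\end{deft}

We write $\iota=t|_\alg$, and $\pi_T$ for the $*$-homomorphism with $\pi_T\circ t=T$. Essentiality implies that $\iota(\alg)\Toep(\be)$ spans a dense subspace of $\Toep(\be)$. For $P=\Nk$ put $E_i=\be(e_i)$. Then $T$ amounts to a tuple of isometric representations of $E_1,\ldots,E_k$ obeying the commutation relations given by $E_i\ot E_j\cong E_j\ot E_i$, which is the definition used in \cite{SZ}. For the trivial system, with all fibres $\bc$, we obtain Murphy's algebra $C^*(P)$, generated by universal isometries $v_p$ with $v_pv_q=v_{pq}$.

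The \emph{Fock representation} $\lambda$ acts on $\Fock=\bigoplus_p\be(p)$ by $\lambda(x)y=xy$. It is isometric because $P$ is left cancellative. If $\sigma$ is a representation of $\alg$ on a Hilbert space $\Hil$, then $\lambda\ot I$, acting on $\Fock\ot_\sigma\Hil$, is called an \emph{induced representation}.

\begin{deft}
Let $Y$ be a countably generated Hilbert $\blg$-module, $T$ an isometric representation of $\be$ in $\llin(Y)$, and $Q\in\llin(Y)$ a projection commuting with $T(\alg)$. We call $(T,Q)$ a \emph{cycle} if for every $x$ the operator $T(x)Q$ is compact and $QT(x)(I-Q)=0$. It is a \emph{vacuum cycle} if moreover $QT(x)=0$ whenever $x\in\be(p)$, $p\neq e$.
\end{deft}

For a cycle, the submodule $(I-Q)Y$ is invariant, so $T^Q(x)=T(x)(I-Q)$ is an isometric representation. The homomorphisms $\pi_T$ and $\pi_{T^Q}$ agree modulo compact operators on the generators, and hence everywhere. They therefore form a quasi-homomorphism (\cite{Bla}, Section 17.6), whose class we denote by
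\[ [T,Q]\in KK(\Toep(\be),\blg).\]
This class is additive under direct sums, and $[T,0]=0$. It is constant along a path of cycles $(T_s,Q_s)$ for which $Q_s$ and each $T_s(x)$ are norm continuous in $s$.

The class of a vacuum cycle depends only on the action of $\alg$ on $QY$.

\begin{lem}\label{rot}
Let $(T,Q)$ and $(T',Q')$ be vacuum cycles on Hilbert $\blg$-modules $Y$ and $Y'$. Suppose that $u\in\llin(Y,Y')$ satisfies $u^*u=Q$, $uu^*=Q'$ and $uT(a)=T'(a)u$ for $a\in\alg$. Then $[T,Q]=[T',Q']$.
\end{lem}

\begin{proof}
For $s\in[0,\pi/2]$ put
\[ Q_s=\begin{pmatrix}\cos^2 s\;Q&\cos s\sin s\;u^*\\ \cos s\sin s\;u&\sin^2 s\;Q'\end{pmatrix}\in\llin(Y\oplus Y').\]
This is a projection which commutes with $(T\oplus T')(\alg)$ and is dominated by $Q\oplus Q'$. Hence $(T\oplus T',Q_s)$ is a vacuum cycle. Its class is $[T,Q]$ at $s=0$ and $[T',Q']$ at $s=\pi/2$.
\end{proof}

Let $Q_\Fock$ be the projection of $\Fock$ onto $\be(e)=\alg$. For $a\in\alg$ the operator $\lambda(xa)Q_\Fock$ is the rank one operator $y\mapsto x\la a^*,y\ra$. It follows that $(\lambda,Q_\Fock)$ is a vacuum cycle, and we put
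\[ \beta_\be=[\lambda,Q_\Fock]\in KK(\Toep(\be),\alg).\]

\section{$K$-theory}

\begin{tw}\label{main}
Let $\be$ be a product system over $\Nk$, or over any monoid with a length function $\ell$. Then $\iota:\alg\to\Toep(\be)$ is a $KK$-equivalence with inverse $\beta_\be$. In particular $K_*(\Toep(\be))\cong K_*(\alg)$.
\end{tw}

\begin{proof}
Write $\Toep=\Toep(\be)$. The restrictions of $\lambda$ and $\lambda^{Q_\Fock}$ to $\alg$ coincide on $(I-Q_\Fock)\Fock$. On the summand $\alg$ they are left multiplication and zero respectively. Thus
\begin{equation}\label{left}\iota^*(\beta_\be)=1_\alg.\end{equation}
The other product, $\iota_*(\beta_\be)\in KK(\Toep,\Toep)$, is the class of the vacuum cycle $(\lambda\ot I,Q_\Fock\ot I)$ on $\Fock\ot_\iota\Toep$. The range of its projection is $\alg\ot_\iota\Toep\cong\Toep$, with $\alg$ acting through $\iota$. By Lemma \ref{rot} it suffices to represent $1_\Toep$ by some vacuum cycle whose projection has the same range.

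For $s\in[0,\pi/2]$ define an isometry $S_s$ on $\ell^2(\bn_0)$ by
\[ S_s\delta_0=\cos s\;\delta_0+\sin s\;\delta_1,\qquad S_s\delta_n=\delta_{n+1}\quad(n\geq1).\]
On the Hilbert $\Toep$-module $\Toep\ot\ell^2(\bn_0)$ put
\[ T_s(x)=t(x)\ot S_s^{\ell(p)},\qquad x\in\be(p).\]
Since $\ell$ is additive and $S_s$ is an isometry, $T_s$ is an isometric representation. Let $q$ be the projection onto $\bc\delta_0$ and let $Q=I\ot q$. Each $S_s$ leaves $\delta_0^\perp$ invariant, and $T_s(x)Q=t(x)\ot S_s^{\ell(p)}q$ is compact. So $(T_s,Q)$ is a norm continuous path of cycles.

At $s=0$ the range of $Q$ is reducing and $T_0$ acts on it as $t$, whence $[T_0,Q]=1_\Toep$. At $s=\pi/2$ the operator $S_s$ is the unilateral shift. As $\ell(p)\geq1$ for $p\neq e$, the cycle $(T_{\pi/2},Q)$ is a vacuum cycle. The range of $Q$ is $\Toep$, with $\alg$ acting through $\iota$. Therefore
\[ 1_\Toep=[T_0,Q]=[T_{\pi/2},Q]=\iota_*(\beta_\be).\qedhere\]
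\end{proof}

Besides $\Nk$, the theorem covers for instance all Artin monoids and all numerical semigroups. For each of these it shows that $C^*(P)$ is $KK$-equivalent to $\bc$.

\vspace*{0.2cm}
\noindent\textbf{Other monoids.}
\vspace*{0.1cm}

\noindent For a general monoid the question reduces to the trivial product system.

\begin{tw}\label{general}
Let $d:P\to P'$ be a homomorphism of monoids with $d^{-1}(e)=\{e\}$, and suppose that the unital map $\bc\to C^*(P')$ is a $KK$-equivalence. Then $\iota:\alg\to\Toep(\be)$ is a $KK$-equivalence for every product system $\be$ over $P$.
\end{tw}

\begin{proof}
Formula \eqref{left} was proved without using $\ell$. Let $\beta'=[\lambda',q]$ be the Fock class of the trivial system over $P'$, and let $\chi$ be the character $v_p\mapsto1$ of $C^*(P')$. Both restrict to $1\in KK(\bc,\bc)$, so $\beta'=[\chi]$ by hypothesis.

The formula $\delta(t(x))=t(x)\ot v_{d(p)}$, $x\in\be(p)$, defines a $*$-homomorphism $\Toep\to\Toep\ot C^*(P')$, and
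\[ 1_\Toep=\delta^*(1_\Toep\ot[\chi])=\delta^*(1_\Toep\ot\beta').\]
The last class is that of the cycle on $\Toep\ot\ell^2(P')$ formed by $x\mapsto t(x)\ot\lambda'(d(p))$ and $I\ot q$. This is a vacuum cycle because $d^{-1}(e)=\{e\}$. By Lemma \ref{rot} its class is $\iota_*(\beta_\be)$.
\end{proof}

One may take $P'=P$ and $d=\id$. One may also take for $P'$ the positive cone of a left invariant total order on a countable amenable group. Indeed, Nica covariance is then automatic, so $C^*(P')$ is the reduced semigroup algebra by \cite{Nic}, and the unital inclusion of $\bc$ in the latter is a $KK$-equivalence by \cite{CEL}. Some condition on the monoid is however necessary.

\begin{prop}
There is a monoid $P$, contained in a group, for which $K_0(C^*(P))$ has rank at least two.
\end{prop}

\begin{proof}
Let $G$ be an infinite hyperbolic group with property (T). By \cite{EF} there is a nonzero $\varphi:G\to\mathbb R$ with $\varphi(g^n)=n\varphi(g)$ and $|\varphi(gh)-\varphi(g)-\varphi(h)|\leq1$ for $g,h\in G$, $n\in\bz$. Then $P=\{e\}\cup\{g:\varphi(g)>1\}$ is a monoid, and $G=P^{-1}P$ because $\varphi$ is unbounded.

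By \cite{Lac} every representation of $P$ by isometries on a Hilbert space $\Hil$ extends to a unitary representation $U$ of $G$ on a space in which $\bigcup_{p\in P}U_p^*\Hil$ is dense. An invariant vector is at the same distance from all the subspaces $U_p^*\Hil$, so it lies in $\Hil$. Choose a finite set $\Sigma\subset P$ generating $G$ and put
\[ \Delta=\sum_{p\in\Sigma}(1-v_p)^*(1-v_p).\]
On $\Hil$ the quadratic form of $\Delta$ is $\sum_{p\in\Sigma}\|h-U_ph\|^2$. Property (T) thus gives $\kappa>0$ such that the spectrum of $\Delta$ is contained in $\{0\}\cup[\kappa,\infty)$. The spectral projection $z\in C^*(P)$ of $\{0\}$ acts in each representation as the projection onto the invariant vectors.

Clearly $\chi(z)=1$. For $p\neq e$ we have $\varphi\geq n\varphi(p)-1$ on $p^nP$, so $\bigcap_np^nP=\emptyset$. Hence neither $\lambda$ nor its restriction to $\ell^2(P\setminus\{e\})$ has nonzero invariant vectors, and the Fock class vanishes on $[z]$. Both $\chi$ and the Fock class take the value $1$ on $[1]$. So $[1]$ and $[z]$ are linearly independent.
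\end{proof}

\section{Approximate Wold decomposition and lifting}

From now on $P=\Nk$. Hilbert spaces are separable and representations on them are nondegenerate. We say that an isometry $J$ \emph{$\eps$-intertwines} $T$ with $W$ if
\[ \|W(x)J-JT(x)\|\leq\eps\|x\|,\qquad\|W(x)^*J-JT(x)^*\|\leq\eps\|x\|\]
for all $x\in\alg\cup E_1\cup\cdots\cup E_k$. If $J_N$ $\eps_N$-intertwines $T$ with $W_N$ and $\eps_N\to0$, then
\begin{equation}\label{conv}\|\pi_{W_N}(b)J_N-J_N\pi_T(b)\|\to0,\qquad b\in\Toep(\be),\end{equation}
because the elements with this property form a closed subalgebra containing the generators and their adjoints.

Let $S^p$, $p\in\Nk$, be the shifts on $\ell^2(\Nk)$. Put $C_N=\{0,\ldots,N-1\}^k$ and let $\zeta_N=N^{-k/2}1_{C_N}$. This unit vector is moved by at most $\sqrt{2/N}$ by each $S^{e_i}$ and by its adjoint.

\begin{tw}\label{wold}
Let $T$ be an isometric representation of $\be$ on $\Hil$, let $\sigma=T|_\alg$ and $N\in\bn$. There is an operator $X>0$ on $\Fock\ot_\sigma\Hil$, commuting with the action of $\alg$, such that
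\begin{rlist}
\item $W(x)=X^{1/2}(\lambda(x)\ot I)X^{-1/2}$ is an isometric representation;
\item the restriction $J$ of $X^{1/2}$ to $\Hil=\alg\ot_\sigma\Hil$ is an isometry which $\sqrt{6/N}$-intertwines $T$ with $W$.
\end{rlist}
\end{tw}

\begin{proof}
Define $\Gamma:\Fock\ot_\sigma\Hil\to\Hil\ot\ell^2(\Nk)$ by
\begin{equation}\label{Gamma}\Gamma(x\ot h)=T(x)h\ot S^p\zeta_N,\qquad x\in\be(p),\ h\in\Hil.\end{equation}
It is bounded, being a linear combination of the isometries $x\ot h\mapsto T(x)h\ot\delta_{p+l}$, $l\in C_N$. The operator
\[ \Theta\eta=\big((1-1/N)^{1/2}\,\Gamma\eta,\ N^{-1/2}\eta\big)\]
is bounded below. It intertwines $\lambda\ot I$ with the isometric representation
\[ Z(x)=(T(x)\ot S^p)\oplus(\lambda(x)\ot I),\qquad x\in\be(p).\]
Put $X=\Theta^*\Theta$. This commutes with the action of $\alg$, since on $\alg$ the operator $\Theta$ intertwines two $*$-representations. The isometry $U=\Theta X^{-1/2}$ satisfies $UW(x)=Z(x)U$. So $W$ is equivalent to the restriction of $Z$ to an invariant subspace, which gives (i).

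For $h\in\Hil$ we have $UJh=((1-1/N)^{1/2}h\ot\zeta_N,\,N^{-1/2}h)$. Thus $UJ$ is an isometry intertwining the actions of $\alg$, and for $x\in E_i$
\[ \|Z(x)UJ-UJT(x)\|^2\leq\Big(\frac2N+\frac4N\Big)\|x\|^2.\]
The same estimate holds with $Z(x)^*$ and $T(x)^*$. As $W(x)=U^*Z(x)U$, multiplication by $U^*$ on the left gives (ii).
\end{proof}

Write $T\approx_\eps W$ if some unitary $\eps$-intertwines $T$ with $W$, and let $W^\infty$ denote the infinite multiple of $W$. Suppose that $J$ $\eps$-intertwines $T$ with $W$, and let $W'(x)$ be the compression of $W(x)$ to the complement of the range of $J$. Then $W\approx_{2\eps}T\oplus W'$. Since $T\oplus T^\infty$ is equivalent to $T^\infty$, it follows that
\begin{equation}\label{swindle}T\oplus W^\infty\approx_{4\eps}W^\infty.\end{equation}
No algebraic property of the operators $T(x)$ is used here.

Call $T$ \emph{ample} if $\pi_T(b)$ is compact only for $b=0$; the infinite multiple of a faithful representation is an example. By Voiculescu's theorem (\cite{Voi}), if $T$ is ample and $W$ is arbitrary then $\pi_T\oplus\pi_W$ is approximately unitarily equivalent to $\pi_T$, with compact differences. Combining this with Theorem \ref{wold} and \eqref{swindle} we obtain the following.

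\begin{cor}
Every ample isometric representation is a pointwise norm limit of isometric representations similar to induced ones.
\end{cor}

\vspace*{0.2cm}
\noindent\textbf{Toeplitz operators.}
\vspace*{0.1cm}

\noindent Call $\be$ \emph{finite-dimensional} if $\alg=\bc$ and each $E_i$ is a nonzero finite-dimensional Hilbert space. We assume this for the rest of the section, and all representations are unital. Isometric representations are now $k$-tuples of finite row isometries, commuting in the way prescribed by $\be$.

Let $R_yx=xy$ be the right creation operators on $\Fock$, and put
\[ \Sy=\mathrm{span}\{R_yR_{y'}^*:\ y\in\be(a),\ y'\in\be(b),\ a\wedge b=0\}.\]
This space is self-adjoint and contains $I$. For fixed $N$ and $n\in\bz^k$ let $\Pi_n$ be the projection onto the sum of the fibres $\be(p)$ with $p\in(n+C_N)\cap\Nk$. Note that $\sum_n\Pi_n=N^kI$, and define
\[ \Phi_N(s)=N^{-k}\sum_{n\in\bz^k}\Pi_ns\Pi_n,\qquad s\in B(\Fock).\]

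\begin{lem}\label{toep}
Let $\dlg$ be a unital $C^*$-algebra.
\begin{rlist}
\item If $X\in\Sy\odot\dlg$ and $X>0$, then $W_X(x)=X^{1/2}(\lambda(x)\ot1)X^{-1/2}$ is an isometric representation in $B(\Fock)\ot\dlg$.
\item For $y\in\be(a)$, $y'\in\be(b)$ we have $\Phi_N(R_yR_{y'}^*)=\la S^a\zeta_N,S^b\zeta_N\ra R_yR_{y'}^*$.
\item If $G\in\Sy\odot\dlg$ and the compression of $G$ by $\Pi_0\ot1$ is positive and invertible, then $(\Phi_N\ot\id)(G)>0$.
\end{rlist}
\end{lem}

\begin{proof}
We claim that for $x,x'$ in a common fibre
\begin{equation}\label{toepid}\lambda(x)^*s\lambda(x')=\la x,x'\ra s,\qquad s\in\Sy.\end{equation}
Take $s=R_yR_{y'}^*$ as in the definition of $\Sy$. Both sides shift degrees by $a-b$. As $a\wedge b=0$, both vanish on $\be(q)$ unless $q\geq b$. If $q\geq b$, then $\be(q)$ is spanned by products $uy''$ with $y''\in\be(b)$, and both sides send $uy''$ to $\la x,x'\ra\la y',y''\ra uy$. This proves \eqref{toepid}, and (i) follows at once.

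The map $\Phi_N$ multiplies the block from $\be(q)$ to $\be(p)$ by
\[ N^{-k}\#\{n:p,q\in n+C_N\}=\prod_{i=1}^k\max\Big(0,1-\frac{|p_i-q_i|}N\Big)=\la S^p\zeta_N,S^q\zeta_N\ra.\]
This depends only on $p-q$, which gives (ii).

For (iii) represent $\dlg$ faithfully, suppress the factor $\ot1$, and let $\Pi_0G\Pi_0\geq c\Pi_0$ with $c>0$. If $m\in\Nk$, then $\Pi_m\Fock=\be(m)\ot\Pi_0\Fock$, and \eqref{toepid} identifies $\Pi_mG\Pi_m$ with $I_{\be(m)}\ot\Pi_0G\Pi_0$. For any $n\in\bz^k$ we have $\Pi_n\leq\Pi_{n\vee0}$. Hence $\Pi_nG\Pi_n\geq c\Pi_n$ for all $n$, and it remains to sum over $n$.
\end{proof}

The operator $X$ of Theorem \ref{wold} is of the kind considered in (i). To see this put
\[ G_0=\sum_{\substack{a,b\in C_N\\ a\wedge b=0}}\ \sum_{y,y'}R_yR_{y'}^*\ot T(y)^*T(y'),\]
where $y,y'$ run through orthonormal bases of $\be(a),\be(b)$. Let $x\in\be(p)$, $x'\in\be(q)$, and put $a=p-p\wedge q$, $b=q-p\wedge q$. If $a,b\in C_N$, then
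\[ \la x\ot h,G_0(x'\ot h')\ra=\la T(x)h,T(x')h'\ra,\]
as one checks on products $x=uy$, $x'=u'y'$ with $u,u'\in\be(p\wedge q)$. Otherwise the left side vanishes, and so does $\la S^p\zeta_N,S^q\zeta_N\ra$. Hence $\Pi_0G_0\Pi_0$ is a Gram matrix, and $\Gamma^*\Gamma=(\Phi_N\ot\id)(G_0)$. With $G=(1-1/N)G_0+I/N$ we obtain
\begin{equation}\label{XG} X=(\Phi_N\ot\id)(G),\qquad G=G^*\in\Sy\odot\pi_T(\Toep(\be)),\qquad\Pi_0G\Pi_0\geq\Pi_0/N.\end{equation}

\vspace*{0.2cm}
\noindent\textbf{The lifting property.}
\vspace*{0.1cm}

\noindent A unital $C^*$-algebra has the \emph{lifting property} if every unital completely positive (u.c.p.) map from it to a quotient $\dlg/\Id$ of a unital $C^*$-algebra lifts to a u.c.p.\ map into $\dlg$. Formula \eqref{XG} replaces the relations of $\Toep(\be)$ by one strict matrix inequality, and such inequalities can be lifted.

\begin{lem}\label{lift}
Let $\mathcal V$ be a self-adjoint space of operators and $\Lambda:\mathcal V\to M_n$ a $*$-preserving linear map, with $\Lambda(v)>0$ for some $v=v^*\in\mathcal V$. If $G=G^*\in\mathcal V\odot(\dlg/\Id)$ and $(\Lambda\ot\id)(G)>0$, then $G$ has a self-adjoint lift $\hat G\in\mathcal V\odot\dlg$ with $(\Lambda\ot\id)(\hat G)>0$.
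\end{lem}

\begin{proof}
Let $2c>0$ be a lower bound for both $\Lambda(v)$ and $(\Lambda\ot\id)(G)$. Any self-adjoint lift $G_1$ satisfies $(\Lambda\ot\id)(G_1)\geq2c-y$ for some positive $y\in M_n(\Id)$. Choose $u\in\Id$ with $0\leq u\leq1$ such that $w=1\ot(1-u)^{1/2}$ satisfies $\|wyw\|\leq c$. Then $\hat G=wG_1w+v\ot u$ is a lift of $G$, and
\[ (\Lambda\ot\id)(\hat G)\geq2c\,w^2-c+2c\,(1\ot u)=c.\qedhere\]
\end{proof}

The method applies also to row contractions. A \emph{contractive representation} of $\be$ is a unital multiplicative map $T$, linear on the fibres, such that for each $i$ we have $\sum_xT(x)T(x)^*\leq1$, the sum being over an orthonormal basis of $E_i$. Let $\mathcal C(\be)$ be the universal $C^*$-algebra for these. Rescaling $T(x)$ by $r^{|p|}$, $0\leq r\leq1$, shows that it is homotopy equivalent to $\bc$. The notation $\pi_T$, ampleness and \eqref{conv} carry over unchanged.

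\begin{tw}\label{LP}
For every finite-dimensional product system $\be$ over $\Nk$ the algebras $\Toep(\be)$ and $\mathcal C(\be)$ have the lifting property.
\end{tw}

\begin{proof}
Write the algebra in question as $\dlg/\Id$ with $\dlg=C^*(\mathbb F_\infty)$. Since $\dlg$ has the lifting property (\cite{BO}, Section 13.1), it is enough to lift the identity map of $\dlg/\Id$. By Arveson's theorem (\cite{Arv}) the liftable u.c.p.\ maps on a separable algebra form a point-norm closed set, so it is enough to approximate the identity by such maps. Represent $\dlg/\Id$ faithfully on $\Hil$, and let $T$ be the resulting representation of $\be$.

Consider first $\Toep(\be)$. Fix $N$, and take $X,W,J$ from Theorem \ref{wold} and $G$ from \eqref{XG}. Apply Lemma \ref{lift} with $\mathcal V=\Sy$, $\Lambda(s)=\Pi_0s\Pi_0$ and $v=I$ to obtain $\hat G$. By Lemma \ref{toep}, $\hat X=(\Phi_N\ot\id)(\hat G)\in\Sy\odot\dlg$ is a positive invertible lift of $X$, and $\hat W=W_{\hat X}$ is an isometric representation lifting $W$. Let $\omega$ be the vector state of $1\in\be(0)\subset\Fock$, and put
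\begin{equation}\label{psi}\psi(b)=(\omega\ot\id)\big(\hat X^{1/2}\pi_{\hat W}(b)\hat X^{1/2}\big)\in\dlg.\end{equation}
This is a completely positive lift of $b\mapsto J^*\pi_W(b)J$. As $\psi(1)>0$ and $\psi(1)-1\in\Id$, conjugation by $\psi(1)^{-1/2}$ makes the lift unital. By \eqref{conv} the maps $J^*\pi_W(\cdot)J$ tend to the identity as $N\to\infty$.

For $\mathcal C(\be)$ we truncate the construction. Let $\lambda_0$ and $S_0^p$ be the compressions of $\lambda$ and $S^p$ to $\Fock_0=\Pi_0\Fock$ and $\ell^2(C_N)$. They are multiplicative, because the complements of these spaces are invariant, and $S_0^p=0$ for $p\notin C_N$. Define $\Gamma$ on $\Fock_0\ot\Hil$ by \eqref{Gamma} with $S_0$ in place of $S$. Let $v\in B(\Fock_0)$ act as $4^{-|p|}$ on $\be(p)$. Then
\[ \Theta\eta=\big((1-1/N)^{1/2}\,\Gamma\eta,\ N^{-1/2}(v^{1/2}\ot I)\eta\big)\]
intertwines $\lambda_0\ot I$ with the contractive representation
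\[ Z(x)=(T(x)\ot S_0^p)\oplus(2^{-|p|}\lambda_0(x)\ot I),\qquad x\in\be(p).\]
Put $X=\Theta^*\Theta\in B(\Fock_0)\ot(\dlg/\Id)$, and define $W$ and $J$ as in Theorem \ref{wold}, using $\lambda_0$. The proof of that theorem shows that $W$ is contractive and that $J$ $\sqrt{6/N}$-intertwines $T$ with $W$.

For $s\in B(\Fock_0)$ consider the matrices
\[ \Lambda_i(s)=\big[\la x,x'\ra s-\lambda_0(x)^*s\lambda_0(x')\big]_{x,x'},\]
indexed by an orthonormal basis of $E_i$. If $\hat X>0$, the representation $\hat X^{1/2}(\lambda_0\ot1)\hat X^{-1/2}$ is contractive exactly when $(\Lambda_i\ot\id)(\hat X)\geq0$ for all $i$. The intertwining relations give $(\Lambda_i\ot\id)(\Gamma^*\Gamma)\geq0$ and $\Lambda_i(v)\geq\frac34I\ot v$. So Lemma \ref{lift} applies to $X$ and $\Lambda=\id\oplus\Lambda_1\oplus\cdots\oplus\Lambda_k$. It yields a lift $\hat X>0$ and a contractive representation $\hat W$ lifting $W$, and we conclude with \eqref{psi} as before.
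\end{proof}

In the next theorem a dot denotes the image in the Calkin algebra.

\begin{tw}\label{BDF}
Let $\be$ be finite-dimensional and let $W$ be an ample isometric representation of $\be$. For every isometric representation $\tau$ of $\be$ in the Calkin algebra, $\tau\oplus\dot W$ is conjugate to $\dot W$ by a unitary operator. In particular $\tau\oplus\dot W$ lifts to an isometric representation. If $\pi_\tau$ is injective, then $\tau$ itself lifts. The same statements hold with `contractive' in place of `isometric' throughout.
\end{tw}

\begin{proof}
Let $\blg$ be $\Toep(\be)$ or $\mathcal C(\be)$. By Theorem \ref{LP} the class of $\pi_\tau$ in $\mathrm{Ext}(\blg)$ is invertible. The group of invertible classes is $KK^1(\blg,\bc)$ (\cite{Bla}, Sections 15.7 and 17.6). It vanishes, because $\blg$ is $KK$-equivalent to $\bc$. So there are representations $\rho_1,\rho_2$ of $\blg$, possibly degenerate, such that $\pi_\tau\oplus\dot\rho_1$ is unitarily conjugate to $\dot\rho_2$.

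Cut down by the projections $\rho_j(1)$. The representations $\rho_j$ become unital, and the conjugating unitary becomes an operator $V$ which is unitary modulo compacts. The inclusion of $(I-Q_\Fock)\Fock$ in $\Fock$ has index $-1$, and modulo compacts it intertwines two unital representations of $\blg$, namely $\lambda$ and its restriction. Adding copies of this inclusion or of its adjoint, we may assume that $V$ has index zero, and then that $V$ is unitary. By Voiculescu's theorem
\[ \pi_\tau\oplus\dot\pi_W\cong\pi_\tau\oplus\dot\rho_1\oplus\dot\pi_W\cong\dot\rho_2\oplus\dot\pi_W\cong\dot\pi_W.\]
If $\pi_\tau$ is injective, the same theorem gives $\pi_\tau\cong\pi_\tau\oplus\dot\pi_W$.
\end{proof}

\section{Examples}

\subsection*{Case $\alg=\bc$}
By Theorem \ref{main}, for every product system of separable Hilbert spaces over $\Nk$
\[ K_0(\Toep(\be))=\bz[1],\qquad K_1(\Toep(\be))=0,\]
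whatever the lengths of the rows and the commutation relations. Part (ii) below shows that Theorem \ref{LP} is not a consequence of the Choi--Effros lifting theorem.

\begin{prop}\label{fin}
Let $\be$ be finite-dimensional.
\begin{rlist}
\item For $b\in\Toep(\be)$ we have $\|b\|=\sup\|\pi_{W_X}(b)\|$, where the supremum is over all $n\in\bn$ and all $X>0$ in $\Sy\odot M_n$.
\item If $k\geq2$, then $\Toep(\be)$ is not exact.
\end{rlist}
\end{prop}

\begin{proof}
By \eqref{conv} and \eqref{XG}, the formula in (i) holds with $B(\Hil)$ in place of $M_n$. Given $X>0$ in $\Sy\odot B(\Hil)$, take finite rank projections $q_n$ increasing to $I_\Hil$ and put $X_n=(I\ot q_n)X(I\ot q_n)+I\ot(I-q_n)$. These operators are uniformly bounded above and below, and tend strongly to $X$. Hence $\pi_{W_{X_n}}(b)\to\pi_{W_X}(b)$ strongly. Each $W_{X_n}$ is a direct sum of representations of the kind allowed in (i).

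For (ii) take unit vectors $\mu\in E_1$, $\nu\in E_2$ and $z\in B(\Hil)$ with $\|z\|<1/2$. Put
\[ X=I+R_\mu R_\nu^*\ot z+R_\nu R_\mu^*\ot z^*.\]
Then $X>0$, it preserves the total degree $|p|$, and it is the identity in degree zero. So the degree zero subspace reduces $W_X(\mu)^*W_X(\nu)$, which acts there as $z$. Thus $C^*(1,t(\mu)^*t(\nu))$ maps onto $C^*(1,z)$. Choose as the real and imaginary parts of $z$ small multiples of self-adjoint $h_1,h_2$ such that $e^{ih_1},e^{ih_2}$ generate $C^*(\mathbb F_2)$. Since $C^*(\mathbb F_2)$ is not exact and exactness passes to subalgebras and quotients (\cite{BO}), (ii) follows.
\end{proof}

\subsection*{Case $E_i=\bc$}
The algebra $C^*(\Nk)$ of $k$ commuting isometries is the universal object for the theory of \cite{BCL}. Its quotient by the commutator ideal $\mathcal J$ is $C(\bt^k)$. The six-term sequence and Theorem \ref{main} show that the index map $K^1(\bt^k)\to K_0(\mathcal J)$ is an isomorphism, and that
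\[ K_0(\mathcal J)\cong\bz^{2^{k-1}},\qquad K_1(\mathcal J)\cong K^0(\bt^k)/\bz[1]\cong\bz^{2^{k-1}-1}.\]
For $k=2$ this agrees with \cite{Web}. Moreover, the finite multiplicity models of \cite{BCL} determine the norm in every rank.

\begin{prop}
The norm of an element of $C^*(\Nk)$ is the supremum of its norms at $k$-tuples of commuting pure isometries with finite-dimensional cokernels.
\end{prop}

\begin{proof}
Let $X$ be as in Proposition \ref{fin}(i). It is a Toeplitz operator on $\ell^2(\Nk)\ot\bc^n$ whose symbol is a matrix trigonometric polynomial $w$, with $c\leq w\leq c^{-1}$ for some $c>0$. Let $G_N$ be the quotient of $\bz^k$ by the subgroup generated by the elements $N(e_i-e_j)$, and let $P_N$ be the image of $\Nk$. Convolve with the coefficients of $w$ on $\ell^2(G_N)\ot\bc^n$, and let $X_N$ be the compression of this operator to $\ell^2(P_N)\ot\bc^n$. Then $c\leq X_N\leq c^{-1}$.

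The shifts $S_i$ on the latter space satisfy $S_i^*X_NS_i=X_N$, so $V_{i,N}=X_N^{1/2}S_iX_N^{-1/2}$ are commuting isometries. They are pure, as $|p|$ is well defined on $P_N$. Their cokernels are finite-dimensional, as $P_N\setminus(e_i+P_N)$ is contained in the image of $C_N$.

On a fixed finite subset of $\bz^k$, and for large $N$, the quotient map is injective and takes only points of $\Nk$ into $P_N$. So each matrix coefficient of a $*$-polynomial in $X_N$ and the shifts is eventually equal to the corresponding coefficient for $X$. Approximating $r^{\pm1/2}$ by polynomials on $[c,c^{-1}]$ gives $\|\pi_{W_X}(b)\|\leq\liminf_N\|\pi_{V_N}(b)\|$.
\end{proof}

Theorem \ref{BDF} gives in this case the result on essentially commuting tuples stated in the introduction. It has the following counterpart for small commutators.

\begin{cor}
Let $W$ be an ample $k$-tuple of commuting isometries. For every $\eps>0$ there is $\delta>0$ such that $T\oplus W\approx_\eps W$ for every $k$-tuple $T$ of isometries with $\|T_iT_j-T_jT_i\|<\delta$ for all $i,j$. The same holds for contractions.
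\end{cor}

\begin{proof}
A sequence of tuples $T^{(n)}$ on spaces $\Hil_n$, with commutators tending to zero, defines a $*$-homomorphism from the universal algebra to $\prod_nB(\Hil_n)/\bigoplus_nB(\Hil_n)$. Theorem \ref{LP} lifts it to an asymptotically multiplicative sequence of u.c.p.\ maps $\psi_n$. Take Stinespring dilations $\psi_n=J_n^*\pi_{V_n}(\cdot)J_n$. Then
\[ \|\pi_{V_n}(b)J_n-J_n\psi_n(b)\|^2=\|\psi_n(b^*b)-\psi_n(b)^*\psi_n(b)\|\to0,\]
so $J_n$ $\eps_n$-intertwines $T^{(n)}$ with $V_n$, where $\eps_n\to0$. Now apply \eqref{swindle}, and absorb $V_n^\infty$ into $W$ by Voiculescu's theorem.
\end{proof}

\subsection*{Case $\alg=C(\bt^2)$}
For $k=1$ the Toeplitz algebra is nuclear whenever $\alg$ is. In higher rank Theorem \ref{LP} does not extend even to commutative coefficient algebras.

\begin{prop}
There is a product system over $\bn_0^2$, with $\alg=C(\bt^2)$ and finitely generated fibres, for which $\Toep(\be)$ fails the lifting property.
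\end{prop}

\begin{proof}
Let $g_1,g_2$ freely generate a subgroup $\mathbb F_2$ of finite index in $SL_2(\bz)$, and let $\alpha$ be its action on $\alg=C^*(\bz^2)$. Let $\dlg=C^*(\bz^2\rtimes\mathbb F_2)$, with unitaries $u_i$ satisfying $u_iau_i^*=\alpha_{g_i}(a)$. By \cite{ISW} the algebra $C^*(\bz^2\rtimes SL_2(\bz))$ fails even the local lifting property. Induction of representations factors its identity map through a matrix algebra over $\dlg$ by u.c.p.\ maps. So $\dlg$ fails the lifting property, and it suffices to factor $\id_\dlg$ through $\Toep=\Toep(\be)$ by u.c.p.\ maps.

Let $E$ have an orthonormal module basis $s_1,s_2$ with $s_ia=\alpha_{g_i}(a)s_i$, and put $\be(p_1,p_2)=E^{\ot p_1}$. Then $\Toep$ is universally generated by $\alg$, isometries $S_1,S_2$ with orthogonal ranges and $S_ia=\alpha_{g_i}(a)S_i$, and an isometry $V$ commuting with $\alg$, $S_1$ and $S_2$. With $\mathbb F_2^+$ the free monoid on $g_1,g_2$, the algebra $\Toep$ acts on $\ell^2(\mathbb F_2^+)\ot\dlg$ by
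\begin{gather*} a(\delta_w\ot d)=\delta_w\ot\alpha_w^{-1}(a)d,\qquad S_i(\delta_w\ot d)=\delta_{g_iw}\ot d,\\
V(\delta_w\ot d)=2^{-1/2}\sum_i\delta_{wg_i}\ot u_i^*d.\end{gather*}
Let $\varphi:\Toep\to\dlg$ be the compression to $\delta_e\ot\dlg$. This summand reduces $\alg$ and $c_i=V^*S_i$, and $\varphi(c_i)=u_i/\sqrt2$. Put $b_i=c_if(c_i^*c_i)$, where $f(r)=\min(\sqrt2,r^{-1/2})$. Then $\|b_i\|\leq1$, $b_ia=\alpha_{g_i}(a)b_i$ and $\varphi(b_i)=u_i$.

Now let $\alg$ act on the $g$-th summand of $\ell^2(\mathbb F_2)\ot\Toep$ through $\alpha_g^{-1}$, and let $L_i$ be left translation by $g_i$. Define a unitary $H_i$ as
\[ \begin{pmatrix}(1-b_ib_i^*)^{1/2}&b_i\\-b_i^*&(1-b_i^*b_i)^{1/2}\end{pmatrix}\]
on the summands indexed by $e$ and $g_i$, and as the identity elsewhere. It commutes with $\alg$, so $u_i\mapsto H_iL_i$ gives a representation of $\dlg$. Its compression to the $e$-th summand is a u.c.p.\ map $\psi:\dlg\to\Toep$ which is the identity on $\alg$ and sends $u_i$ to $b_i$. The map $\varphi\circ\psi$ fixes a generating set of unitaries. These lie in its multiplicative domain, so $\varphi\circ\psi=\id_\dlg$.
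\end{proof}

\section{Unitary extensions}

An isometric representation $U$ on a Hilbert space $\mathsf K$ is \emph{fully coisometric} if $U(E_i)\mathsf K$ spans a dense subspace for each $i$. It is a \emph{unitary extension} of a representation $T$ on $\Hil\subset\mathsf K$ if in addition $U(x)|_\Hil=T(x)$ for all $x$. Theorem 5.4 of \cite{SZ} states that for a single correspondence, with injective left action by compact operators, every isometric representation has a unitary extension. That paper closes by asking for a counterpart when $k>1$.

The doubly commuting case is treated in \cite{DK}. Without double commutativity, it follows from \cite{DPY} that extensions can fail to exist for particular commutation relations. The representations $W_X$ allow us to settle the question for all finite-dimensional systems.

\begin{tw}
Let $\be$ be a finite-dimensional product system over $\Nk$. Every isometric representation of $\be$ has a unitary extension if and only if at most one of $E_1,\ldots,E_k$ has dimension greater than one.
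\end{tw}

\begin{proof}
Suppose that $E_2,\ldots,E_k$ are spanned by unit vectors $\omega_2,\ldots,\omega_k$. The relations $\omega_ix=\vartheta_i(x)\omega_i$ define automorphisms $\vartheta_i$ of $\be$. They commute, because $\omega_i\omega_j$ is a scalar multiple of $\omega_j\omega_i$. Put $\omega=\omega_2\cdots\omega_k$ and $\vartheta=\vartheta_2\cdots\vartheta_k$, so that $\omega x=\vartheta(x)\omega$ and $\vartheta(\omega)=\omega$. Given $T$, let $V$ be the minimal unitary extension of the isometry $T(\omega)$. The formulas
\[ T'(x)V^{-l}h=V^{-l}T(\vartheta^l(x))h,\qquad h\in\Hil,\ l\in\bn_0,\]
are consistent and define an isometric representation extending $T$. As $T'(\omega)=V$, each $T'(\omega_i)$ is unitary.

Let $\blg$ be the noncommutative torus generated by unitaries $u_2,\ldots,u_k$ with the commutation relations of the $\omega_i$. Make $E_1\ot\blg$ into a correspondence by letting $u_i$ act as $\vartheta_i\ot u_i$. This action is by compact operators. It is injective, since diagonalising the $\vartheta_i$ on $E_1$ exhibits it as a direct sum of automorphisms. The isometric representations of this correspondence are exactly those of $\be$ in which every $\omega_i$ acts unitarily. The theorem quoted above thus gives a unitary extension of $T'$.

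Conversely, let $E_1$ and $E_2$ have orthonormal bases $\mu_1,\ldots,\mu_m$ and $\nu_1,\ldots,\nu_n$, where $2\leq m\leq n$, and suppose that unitary extensions always exist. For a nonzero fully coisometric isometric representation $U$ and $c\in M_{m,n}$ put
\[ U[c]=\sum_{i,j}c_{ij}U(\mu_i)^*U(\nu_j).\]
Decomposing $c$ into matrices of rank one shows that $\|U[c]\|$ is at most the trace norm $\|c\|_1$. Multiplying by $\sum_{j'}U(\nu_{j'})U(\nu_{j'})^*=I$ on the left and by $\sum_{i'}U(\mu_{i'})U(\mu_{i'})^*=I$ on the right, we obtain
\[ U[c]=\sum_{j',i'}\Psi(c)_{j'i'}U(\nu_{j'})U(\mu_{i'})^*,\qquad\Psi(c)_{j'i'}=\sum_{i,j}c_{ij}\la\mu_i\nu_{j'},\nu_j\mu_{i'}\ra.\]
Both rows are unitary, so $\|U[c]\|=\|\Psi(c)\|$ for every such $U$.

Let $z\in M_{m,n}$ with $\|z\|<1$. Then $Z=\sum_{i,j}z_{ij}R_{\mu_i}R_{\nu_j}^*$ has norm less than one, so
\[ X=\begin{pmatrix}I&Z\\Z^*&I\end{pmatrix}\in\Sy\odot M_2\]
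is positive and invertible. The unit vectors $\xi_r=X^{1/2}(1\ot\delta_r)\in\Fock\ot\bc^2$, $r=1,2$, satisfy $\la W_X(\mu_i)\xi_1,W_X(\nu_j)\xi_2\ra=z_{ij}$. If $U$ is a unitary extension of $W_X$, then
\[ \Big|\sum_{i,j}c_{ij}z_{ij}\Big|=|\la\xi_1,U[c]\xi_2\ra|\leq\|\Psi(c)\|.\]
Taking the supremum over $z$ we conclude that $\|\Psi(c)\|=\|c\|_1$. By dimension, $\Psi$ maps $M_{m,n}$ onto $M_{n,m}$.

Let $a$ and $b$ be the preimages of the first two diagonal matrix units. Then $b\neq0$ and $\|a+wb\|_1=1$ whenever $|w|\leq1$. Choose an isometry $v\in M_{n,m}$ with $\tr(va)=1$. The inequalities $|1+w\,\tr(vb)|\leq1$ force $\tr(vb)=0$. So $v(a+wb)$ has trace and trace norm both equal to one, and is therefore positive. Hence $wvb$ is self-adjoint for all $|w|\leq1$. This gives $b=0$, a contradiction.
\end{proof}

\end{document}
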